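\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Bet}{\operatorname{Beta}}
\newcommand{\app}[3]{F_2\!\left(\left.\genfrac{}{}{0pt}{}{#1}{#2}\right|#3\right)}
\newcommand{\hpg}[3]{{}_2F_1\!\left(\left.\genfrac{}{}{0pt}{}{#1}{#2}\right|#3\right)}

\begin{document}
\title[The Multivariate Clausen Identity from two shears]{The Multivariate Clausen Identity and superelliptic Kummer periods from two shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Clingher, Doran and Malmendier: the factorization of Appell's series $F_2$ with the quadric property into two Gauss hypergeometric functions is an equality of periods on a generalized Kummer surface. The proof rests on a change of variables in one real double integral. In logarithmic coordinates this change of variables is a composition of two shears, so its Jacobian is one. It yields the factorization for all parameters, the equation of the second fibration, and the relation between the two-cycles. No differential equation is used, and no transformation or summation formula for hypergeometric functions is assumed beyond the binomial series and the beta integral.
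\end{abstract}

\subjclass[2020]{33C65, 14D05, 14J28}
\maketitle

\section{Introduction}

Appell's series $F_2$ is one of the classical extensions of the Gauss hypergeometric series to two variables. Sasaki and Yoshida \cite{SY} found the parameters for which the solutions of its differential system lie on a quadric. For these parameters $F_2$ is, up to an elementary factor, a product of two Gauss functions. Vid\=unas \cite{V} obtained this formula by separating variables in the differential system. He also related it to Bailey's product formula for $F_4$ \cite{B33} through a quadratic transformation between $F_2$ and $F_4$. Bailey had taken that route in the case of elliptic integrals; see \cite[Sec.~3]{Z}.

Clingher, Doran and Malmendier \cite{CDM} named the formula the \emph{Multivariate Clausen Identity}. They derived it from a gauge transformation between Pfaffian systems of rank four, which was recently applied to Feynman integrals in \cite{AL}. Their main result \cite[Thm.~5.4]{CDM} explains it geometrically: for certain rational parameters, its two sides are one period of a generalized Kummer surface, computed along two different fibrations. Their second fibration extends an elliptic fibration of Kuwata and Shioda \cite{KS}, and its equation and two-form are verified by direct computation. The argument also passes through Puiseux expansions, general theorems on pencils of curves, a base change and a quadratic transformation of ${}_2F_1$.

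The observation behind this article is that the map relating the two fibrations factors into two shears, each of which multiplies one coordinate by a function of the other. Such maps preserve a logarithmic area form. The integrand is that form times the powers of two rational functions. One of these is a new coordinate, and the other is transformed in a few lines. A one-variable substitution and termwise integration then produce Appell's series. Since the exponents play no role in the change of variables, this one argument proves both the identity for general parameters and the geometric theorem. In particular, the equation of the second fibration comes out as a consequence. Compared with the classical route, we need neither Bailey's product formula nor the transformation between $F_2$ and $F_4$.

The surface, the cycles and the composite of the two shears are those of \cite{CDM,KS}. Our contribution is the factorization and the resulting proof. Shears of this kind are familiar from cluster mutations. Birational maps preserving a measure were applied to Euler-type integrals by Rhin and Viola \cite{RV}, and Wang, Yu and Zheng \cite{WYZ} use double integrals with real exponents to obtain transformations of Lauricella's function $F_D$.

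Section~\ref{sec:appell} contains the change of variables and the proof of the identity. In Section~\ref{sec:kummer} we introduce the curves, the surface and the cycles. In Section~\ref{sec:periods} we read off the periods and prove the main theorem.

\section{Appell's function $F_2$ and its factorization}
\label{sec:appell}

The series of Gauss and Appell are
\begin{gather*}
\hpg{\alpha,\,\beta}{\gamma}{z}=\sum_{n\ge0}\frac{(\alpha)_n(\beta)_n}{(\gamma)_n\,n!}\,z^n,\\
\app{\alpha;\,\beta_1,\beta_2}{\gamma_1,\gamma_2}{z_1,z_2}
=\sum_{m,n\ge0}\frac{(\alpha)_{m+n}(\beta_1)_m(\beta_2)_n}{(\gamma_1)_m(\gamma_2)_n\,m!\,n!}\,z_1^mz_2^n .
\end{gather*}
They converge for $|z|<1$ and $|z_1|+|z_2|<1$, respectively. The quadric property is the condition $\gamma_1=2\beta_1$, $\gamma_2=2\beta_2$ and
\[
\alpha=\beta_1+\beta_2-\tfrac12 ,
\]
which we assume from now on. Given moduli $\Lambda_1,\Lambda_2$, put $\lambda=\Lambda_1^2$, $\mu=\Lambda_2^2$, $c=\Lambda_1\Lambda_2$ and
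\[
z_1=\frac{4c}{(\Lambda_1+\Lambda_2)^2},\qquad
z_2=-\frac{(1-\lambda)(1-\mu)}{(\Lambda_1+\Lambda_2)^2}.
\]
The two functions to be compared are
\[
\mathcal F=\app{\alpha;\,\beta_1,\beta_2}{2\beta_1,2\beta_2}{z_1,z_2},\qquad
\mathcal P=\hpg{\alpha,\,\beta_2}{\beta_1+\frac12}{\lambda}\,\hpg{\alpha,\,\beta_2}{2\beta_2}{1-\mu}.
\]
We first work with real moduli and parameters in the range
\begin{equation}\label{real}
0<\Lambda_1<\Lambda_2<1,\quad |z_1|+|z_2|<1,\qquad \alpha,\beta_1>0,\quad 0<\beta_2<1 .
\end{equation}
This open set is non-empty, since $z_1$ and $z_2$ vanish at $(\Lambda_1,\Lambda_2)=(0,1)$. Set
\[
A=\frac{(\Lambda_1+\Lambda_2)^2}{4c},\qquad B=\frac{(1+c)^2}{4c},
\]
so that $1<A<B$, $z_1=1/A$ and $z_2=1-B/A$.

\subsection{Two shears}
Write $T=t+\mu(1-t)$ and $R=(1+x)^2-4ux$. We consider the forms
\begin{align*}
\theta_1&=s^{\alpha-1}\big((1-s)(1-\lambda s)\big)^{-\beta_2}\;T^{-\alpha}\big(t(1-t)\big)^{\beta_2-1}\,ds\wedge dt,\\
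\theta_2&=x^{\alpha-1}R^{-\beta_2}\,\big((u-A)(B-u)\big)^{\beta_2-1}\,dx\wedge du
\end{align*}
on the regions
\[
Q=\{0<s<1,\ 0<t<1\},\qquad D=\{0<x<1,\ A<u<B,\ R>0\},
\]
oriented so that the forms are positive. Let $\Phi\colon(s,t)\mapsto(x,u)$ be the birational map given by the two shears
\begin{equation}\label{shears}
\xi=\frac sT,\qquad \frac{w}{1-w}=\frac{t}{1-t}\cdot\frac{1-\lambda\xi}{1-\lambda\mu\xi},
\end{equation}
followed by the rescaling $x=c\,\xi$, $u=A+(B-A)w$.

\begin{lemma}\label{lem:shear}
The map $\Phi$ is an orientation-preserving diffeomorphism from $Q$ onto $D$, and
\[
\Phi^*\theta_2=c^{\alpha}(B-A)^{2\beta_2-1}\,\theta_1 .
\]
\end{lemma}

\begin{proof}
Since $s=t\xi+(1-t)\mu\xi$, we have
\begin{equation}\label{convex}
\begin{split}
1-s&=t(1-\xi)+(1-t)(1-\mu\xi),\\
1-\lambda s&=t(1-\lambda\xi)+(1-t)(1-\lambda\mu\xi).
\end{split}
\end{equation}
By the second line,
\begin{equation}\label{w}
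w=\frac{t(1-\lambda\xi)}{1-\lambda s},\qquad 1-w=\frac{(1-t)(1-\lambda\mu\xi)}{1-\lambda s}.
\end{equation}
The polynomial $R$ is affine in $w$, so its values at $u=B$ and $u=A$ give
\[
R=w\,(1-\xi)(1-\lambda\mu\xi)+(1-w)(1-\mu\xi)(1-\lambda\xi).
\]
Inserting \eqref{w} and using the first line of \eqref{convex}, we obtain
\begin{equation}\label{R}
R=\frac{(1-\lambda\xi)(1-\lambda\mu\xi)(1-s)}{1-\lambda s},\qquad
\frac{w(1-w)}{R}=\frac{t(1-t)}{(1-s)(1-\lambda s)} .
\end{equation}

As $T>\mu$, the first shear maps $Q$ diffeomorphically onto the part of the rectangle $(0,1/\mu)\times(0,1)$ where $s=\xi T<1$. On this rectangle $1-\lambda\xi$ and $1-\lambda\mu\xi$ are positive. Hence the second shear is a diffeomorphism of the rectangle, and $R$ has the sign of $1-s$ by \eqref{convex} and \eqref{R}. Thus $\Phi(Q)$ is the part of $D$ where $x<c/\mu=\Lambda_1/\Lambda_2$. This is all of $D$, because $(1+x)^2\le4Ax$ for $\Lambda_1/\Lambda_2\le x<1$.

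In the coordinates $\log s$ and $\log\frac{t}{1-t}$, each shear adds to one coordinate a function of the other. Therefore
\[
\frac{d\xi\wedge dw}{\xi\,w(1-w)}=\frac{ds\wedge dt}{s\,t(1-t)} ,
\]
and $\Phi$ preserves orientation. Multiply this equation by $\xi^\alpha\big(w(1-w)/R\big)^{\beta_2}$. The left side becomes $c^{-\alpha}(B-A)^{1-2\beta_2}\theta_2$. By \eqref{shears} and \eqref{R}, the right side becomes $\theta_1$.
\end{proof}

\subsection{The two integrals}
We use the beta integral in the form
\begin{equation}\label{beta}
\int_0^1v^{a+n-1}(1-v)^{b-1}\,dv=\Bet(a,b)\,\frac{(a)_n}{(a+b)_n}\qquad(a,b>0),
\end{equation}
and we note that $\alpha+(1-\beta_2)=\beta_1+\frac12$.

\begin{lemma}\label{lem:int}
With $N=\Bet(\alpha,1-\beta_2)\Bet(\beta_2,\beta_2)$ we have
\[
\int_Q\theta_1=N\,\mathcal P,\qquad
\int_D\theta_2=N\,(4A)^{-\alpha}(B-A)^{2\beta_2-1}\,\mathcal F .
\]
\end{lemma}

\begin{proof}
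For the first formula, expand $(1-\lambda s)^{-\beta_2}$ and $T^{-\alpha}=\big(1-(1-\mu)(1-t)\big)^{-\alpha}$ in binomial series and apply \eqref{beta}.

For the second, recall that $\varepsilon=x/(1+x)^2$ maps the unit disc conformally onto $\mathbb C\setminus[\frac14,\infty)$. So for $|\varepsilon|<\frac14$ there is an expansion
\begin{equation}\label{lagrange}
(1+x)^{2\beta_1-1}\,\frac{dx}{x}=\sum_{m\ge0}e_m\,\varepsilon^m\,\frac{d\varepsilon}{\varepsilon}.
\end{equation}
Dividing by $\varepsilon^m$ and taking residues gives
\[
e_m=\operatorname*{Res}_{x=0}\frac{(1+x)^{2\beta_1+2m-1}\,dx}{x^{m+1}}
=\frac{(2\beta_1)_{2m}}{(2\beta_1)_m\,m!}
=\frac{4^m(\beta_1)_m(\beta_1+\frac12)_m}{(2\beta_1)_m\,m!}.
\]
Fix $u\in(A,B)$. The variable $v=4u\varepsilon$ maps the slice $D_u$ of $D$ increasingly onto $(0,1)$. We have $x=\varepsilon(1+x)^2$ and $R=(1-v)(1+x)^2$, so
\[
x^\alpha R^{-\beta_2}=\varepsilon^\alpha(1-v)^{-\beta_2}(1+x)^{2\beta_1-1}.
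\]
All terms being positive, \eqref{lagrange} and \eqref{beta} give
\begin{align*}
\int_{D_u}x^{\alpha-1}R^{-\beta_2}\,dx
&=\sum_{m\ge0}\frac{e_m}{(4u)^{\alpha+m}}\int_0^1v^{\alpha+m-1}(1-v)^{-\beta_2}\,dv\\
&=\frac{\Bet(\alpha,1-\beta_2)}{4^{\alpha}}\sum_{m\ge0}\frac{(\alpha)_m(\beta_1)_m}{(2\beta_1)_m\,m!}\,u^{-\alpha-m}.
\end{align*}
Now put $u=A+(B-A)w=A(1-z_2w)$. By the binomial series, the last sum is
\[
A^{-\alpha}\sum_{m,n\ge0}\frac{(\alpha)_{m+n}(\beta_1)_m}{(2\beta_1)_m\,m!\,n!}\,z_1^mz_2^n\,w^n .
\]
This converges absolutely and uniformly for $0\le w\le1$, since $|z_1|+|z_2|<1$. Integrating it against $(B-A)^{2\beta_2-1}\big(w(1-w)\big)^{\beta_2-1}dw$ by \eqref{beta} proves the formula.
\end{proof}

\begin{remark}
The expansion \eqref{lagrange} is a classical case of Lagrange inversion; see \cite[Sec.~5.4]{GKP}. It does the work of the quadratic transformation quoted in \cite[Lemma~5.2]{CDM}.
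\end{remark}

\subsection{The factorization}
Let $\Omega\subset\mathbb C^2$ be the set of moduli satisfying
\begin{gather}
|z_1|+|z_2|<1,\qquad |\Lambda_1^2|<1,\qquad |1-\Lambda_2^2|<1,\label{conv}\\
\re\Lambda_2>0,\qquad |\Lambda_1|<|\Lambda_2|,\qquad |\Lambda_1\Lambda_2|<1.\label{branch}
\end{gather}
The first line makes the three series converge. The second selects the branch through $(0,1)$, as explained in Remark~\ref{rem:branch}.

\begin{theorem}[Multivariate Clausen Identity]\label{thm:clausen}
Let $\beta_1,\beta_2\in\mathbb C$ with $2\beta_1,2\beta_2\notin\{0,-1,-2,\dots\}$. On $\Omega$ we have, with the principal power,
\begin{equation}\label{clausen}
\begin{split}
&\app{\alpha;\,\beta_1,\beta_2}{2\beta_1,2\beta_2}{z_1,z_2}\\
&\qquad=(\Lambda_1+\Lambda_2)^{2\alpha}\,
\hpg{\alpha,\,\beta_2}{\beta_1+\frac12}{\Lambda_1^2}\,
\hpg{\alpha,\,\beta_2}{2\beta_2}{1-\Lambda_2^2}.
\end{split}
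\end{equation}
\end{theorem}

\begin{proof}
In the range \eqref{real}, Lemmas~\ref{lem:shear} and~\ref{lem:int} give $\mathcal F=(4Ac)^\alpha\,\mathcal P$, which is \eqref{clausen}. Both sides are holomorphic in the moduli and the parameters, since $|\arg(\Lambda_1+\Lambda_2)|<3\pi/4$ on $\Omega$. By the identity theorem it remains only to see that $\Omega$ is connected.

At a point of $\Omega$ put $h=\Lambda_1/\Lambda_2$, $\delta=|1-\mu|/|\mu|$ and
\[
f(\tau)=|1+\tau h|^2-4\tau|h|-\delta\,|1-\tau^2hc|\qquad(0\le\tau\le1).
\]
Then $(\tau\Lambda_1,\Lambda_2)\in\Omega$ exactly when $f(\tau)>0$. From $0<f(1)\le(1-|h|)^2-\delta(1-|h|)$ we get $|h|+\delta<1$. Hence $f'\le2|h|\,(|h|+\delta-1)\le0$, and $f>0$ throughout. So every point is joined within $\Omega$ to the slice $\Lambda_1=0$. In the coordinate $\mu$ this slice is the convex set $|1-\mu|<1$, $\re\mu>\frac12$.
\end{proof}

\begin{remark}\label{rem:branch}
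In \cite[Thm.~2.5]{CDM} the identity is stated for $\re\beta_1,\re\beta_2>0$ under \eqref{conv}, and the two sides are matched at $(\Lambda_1,\Lambda_2)=(0,1)$. The set $\Omega$ is the whole component of \eqref{conv} through that point. Indeed, \eqref{conv} excludes $\re\Lambda_2=0$. It also excludes $|h|=1$ and $|c|=1$, because $4h/(1+h)^2=z_1$ and $4c/(1+c)^2=z_1/(1-z_2)$ have modulus less than one.

Changing the signs of both moduli leaves $\mathcal F$ and $\mathcal P$ unchanged, so the first condition in \eqref{branch} is a normalization. The other two cannot be dropped. For $\beta_1=\beta_2=\frac12$ and $\Lambda_2=\frac12$ or $\Lambda_2=\frac65$, let $\Lambda_1$ increase to $1$. Then \eqref{conv} eventually holds and $\mathcal F$ stays bounded, while $\mathcal P\to\infty$.
\end{remark}

\section{Superelliptic curves and the generalized Kummer surface}
\label{sec:kummer}

As in \cite{CDM}, let $p,q,r$ be positive integers such that
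\[
p,q<2r,\qquad |p-q|<r,\qquad r<p+q<3r,
\]
and such that $p$, $p+q-r$ and $p-q+r$ are prime to $2r$. Put $\beta_1=q/(2r)$, $\beta_2=p/(2r)$ and $\rho=e^{\pi i/r}$. These parameters satisfy \eqref{real}, and we take the moduli in that range too. For other moduli the periods are defined by analytic continuation, which preserves the identities between them.

\subsection{The curves and the surface}
Let $C_1$ and $C_2$ be the compact Riemann surfaces of
\begin{align*}
\eta_1^{2r}&=\zeta_1^{3r-p-q}(\zeta_1-1)^p(\zeta_1-\lambda)^p,\\
\eta_2^{2r}&=\zeta_2^{p+q-r}(\zeta_2-1)^{2r-p}(\zeta_2-\mu)^{2r-p},
\end{align*}
and let $g_\nu$ be the automorphism $\eta_\nu\mapsto\rho\,\eta_\nu$ of $C_\nu$.

\begin{lemma}\label{lem:curve}
Each $C_\nu$ is connected of genus $2r-1$, and $d\zeta_\nu/\eta_\nu$ is holomorphic.
\end{lemma}

\begin{proof}
In each equation, the three exponents on the right and their sum $n=3r\pm(p-q)$ are prime to $2r$. So $\zeta_\nu$ is a cover of degree $2r$ with four branch points, each totally ramified. The Riemann--Hurwitz formula gives the genus. The form has order $2r-1-e\ge0$ at a finite branch point with exponent $e$, and order $n-2r-1\ge0$ at infinity.
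\end{proof}

The involution $g_1^rg_2^r$ of $C_1\times C_2$ has sixteen fixed points, which become nodes of the quotient. Blowing up these nodes gives the \emph{generalized Kummer surface} $S$, denoted $S_0^{(r,2r-p,2r-q)}(\Lambda_1^2,\Lambda_2^2)$ in \cite{CDM}. The invariant form
\[
\omega=\frac{d\zeta_1}{\eta_1}\wedge\frac{d\zeta_2}{\eta_2}
\]
descends to a holomorphic form on $S$. Indeed, where the involution reads $(a,b)\mapsto(-a,-b)$, we have $da\wedge db=\frac12\,d(a^2)\wedge d(b/a)$ in one chart of the resolution, and similarly in the other.

Let $\mathfrak a$ be the path on $C_1$ over $[0,\lambda]$ with $\eta_1\ge0$. Let $\mathfrak b$ be the path on $C_2$ over $[\mu,1]$ with $\eta_2=e^{-\pi i\beta_2}|\eta_2|$; this is a branch of $\eta_2$ because $p$ is odd. The substitution $\zeta_1=\lambda s$, $\zeta_2=T$ identifies the interior of $\mathfrak a\times\mathfrak b$ with $Q$, and there
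\begin{equation}\label{omega}
\omega=K\,\theta_1,\qquad K=e^{\pi i\beta_2}\,\lambda^{\alpha-\beta_2}(1-\mu)^{2\beta_2-1}.
\end{equation}
The endpoints of the paths are fixed by $g_1$ and $g_2$. Thus, for all integers $i,j$,
\[
\mathfrak a_i=(g_1^{i-1}-g_1^{i})\,\mathfrak a,\qquad \mathfrak b_j=(g_2^{j-1}-g_2^{j})\,\mathfrak b
\]
are one-cycles, which go out on one sheet and return on the next. We may move $\mathfrak a_i$ slightly off the ramification points without changing any period. Then $\mathfrak a_i\times\mathfrak b_j$ avoids the sixteen fixed points and projects to a two-cycle $\sigma_{i,j}$ on $S$. These are the cycles attached to the isotrivial fibration $S\to C_1/\langle g_1^r\rangle$.

\subsection{The second fibration}
Let $W$ be the affine surface
\begin{equation}\label{W}
y^{2r}=\big((u-A)(u-B)\big)^{2r-p}\,x^{3r-p-q}\,\big(x^2+2(1-2u)x+1\big)^p ,
\end{equation}
with the automorphism $g\colon y\mapsto\rho y$. The last factor is $R^p$. By the proof of Lemma~\ref{lem:curve}, the fibers over $u\ne0,1,A,B$ have geometric genus $2r-1$.

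Let $\Delta$ be the lift of the closure of $D$ to $W$ given by
\begin{equation}\label{sheet}
y=-e^{-\pi i\beta_2}\,x^{1-\alpha}R^{\beta_2}\big((u-A)(B-u)\big)^{1-\beta_2}.
\end{equation}
Equivalently, $du\wedge dx/y=e^{\pi i\beta_2}\theta_2$ on its interior. Following \cite{CDM}, we orient $\Delta$ by $du\wedge dx$, with the base first. This is opposite to the orientation of $D$. The boundary of $\Delta$ lies in $\{y=0\}$ and is fixed by $g$, so
\[
\Sigma^{(k,l)}=(g^{k-1}-g^k)(g^{l-1}-g^l)\,\Delta
\]
is a two-cycle for all integers $k,l$. One factor takes the base point from $A$ to $B$ and back on the next sheet. The other does the same in each fiber, between $x=0$ and the smaller root of $R$. These are the cycles whose periods are evaluated in \cite[Lemma~5.2]{CDM}.

\begin{proposition}\label{prop:map}
Put $\kappa=|K|\,c^{-\alpha}(B-A)^{1-2\beta_2}$. There is a rational map $\varphi\colon C_1\times C_2\dashrightarrow W$ that factors through $S$, is regular along every $\mathfrak a_i\times\mathfrak b_j$, and satisfies
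\[
\varphi^*\Big(\kappa\,du\wedge\frac{dx}{y}\Big)=\omega,\qquad
\varphi_*(\mathfrak a_i\times\mathfrak b_j)=-\Sigma^{(i,j)}.
\]
\end{proposition}

\begin{proof}
Use $\zeta_1=\lambda s$, $\zeta_2=T$ and $(x,u)=\Phi(s,t)$ to regard $x$ and $u$ as rational functions of $\zeta_1,\zeta_2$. Define $y$ by the required equality of forms, that is,
\[
y=\kappa\,\eta_1\eta_2\,\frac{\partial(u,x)}{\partial(\zeta_1,\zeta_2)} .
\]
By \eqref{shears} and \eqref{w}, the only denominators are powers of $\zeta_2$ and $1-\zeta_1$. These do not vanish on the cycles.

On the interior of $\mathfrak a\times\mathfrak b$, Equation~\eqref{omega} and Lemma~\ref{lem:shear} give $\omega=\kappa\,e^{\pi i\beta_2}\Phi^*\theta_2$. So $y$ is given there by \eqref{sheet}. Hence \eqref{W} holds on this real rectangle, and then on all of $C_1\times C_2$ by the identity theorem. This defines $\varphi=(u,x,y)$, and Lemma~\ref{lem:shear} shows that $\varphi_*(\mathfrak a\times\mathfrak b)=-\Delta$.

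Finally, $\varphi\circ g_1=\varphi\circ g_2=g\circ\varphi$. This gives the image of $\mathfrak a_i\times\mathfrak b_j$. Since $g^{2r}=1$, it also shows that $\varphi$ factors through $S$.
\end{proof}

\begin{remark}
The functions $u,x$ are those of \cite{CDM}. The parameter of the fibration $\mathfrak J_7$ used there is $U=w/(w-1)$. The form written there as $dU\wedge dX/Y$ is $\kappa\,du\wedge dx/y$, up to a $2r$-th root of unity that amounts to the numbering of the sheets.

The functions $u,x,y$ generate $\mathbb C(\zeta_1,\zeta_2,\eta_1\eta_2)$, which is the fixed field of $g_1g_2^{-1}$. So $S\dashrightarrow W$ has degree $r$. Equation~\eqref{W} describes a fibration of $S$ in the sense that it relates three rational functions on $S$, and this is the sense in which the period computation of \cite{CDM} uses it.
\end{remark}

\section{Comparison of the periods}
\label{sec:periods}

We first evaluate the periods of each fibration separately, without using $\varphi$. Put $C^{(k)}=\rho^{1-k}-\rho^{-k}$, which is never zero.

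\begin{lemma}\label{lem:periods}
For all integers $i,j,k,l$ we have
\begin{align*}
\int_{\sigma_{i,j}}\omega&=KN\,C^{(i)}C^{(j)}\,\mathcal P,\\
\int_{\Sigma^{(k,l)}}\kappa\,du\wedge\frac{dx}{y}&=-KN\,C^{(k)}C^{(l)}\,(\Lambda_1+\Lambda_2)^{-2\alpha}\,\mathcal F .
\end{align*}
\end{lemma}

\begin{proof}
Each of $g_1,g_2,g$ multiplies the relevant form by $\rho^{-1}$. By \eqref{omega} and \eqref{sheet}, the two periods are therefore $C^{(i)}C^{(j)}K\int_Q\theta_1$ and $-C^{(k)}C^{(l)}\kappa\,e^{\pi i\beta_2}\int_D\theta_2$. Now apply Lemma~\ref{lem:int} and $4Ac=(\Lambda_1+\Lambda_2)^2$.
\end{proof}

We can now prove the main theorem of \cite{CDM}, together with the period relation \cite[Lemma~5.3]{CDM} to which it refers.

\begin{theorem}\label{thm:main}
For all integers $i,j,k$, the periods of the two fibrations satisfy
\begin{equation}\label{period}
\int_{\sigma_{i,j}}\omega=\int_{\Sigma^{(i+k-1,\,j+r+1-k)}}\kappa\,du\wedge\frac{dx}{y}\,.
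\end{equation}
Each of these equations is equivalent to the Multivariate Clausen Identity \eqref{clausen} with $\beta_1=q/(2r)$ and $\beta_2=p/(2r)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:map}, the left side of \eqref{period} is the integral of $\kappa\,du\wedge dx/y$ over $-\Sigma^{(i,j)}$. The cycle on the right side is $g^r\Sigma^{(i,j)}$, and $g^r$ changes the sign of $y$. This proves \eqref{period}.

We have $C^{(i+k-1)}C^{(j+r+1-k)}=-C^{(i)}C^{(j)}$. So, by Lemma~\ref{lem:periods}, dividing \eqref{period} by the non-zero number $KN\,C^{(i)}C^{(j)}$ turns it into
\[
\mathcal P=(\Lambda_1+\Lambda_2)^{-2\alpha}\,\mathcal F,
\]
which is \eqref{clausen}.
\end{proof}

\end{document}
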